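# Finite-dimensional irreducible representations of the queer Yangian and the quantum queer loop superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, for every $n$, the finite-dimensional irreducible representations of Nazarov's Yangian $\mathrm Y(\mathfrak q_n)$ and of the Chen–Guay quantum loop superalgebra $\mathrm U_q(\widehat{\mathfrak q}_n)$, where $q$ is not a root of unity. A highest weight is an $n$-tuple $(V_1,\dots,V_n)$ of simple modules over the algebra with $n=1$. It belongs to a finite-dimensional module exactly when every $V_{a+1}^*\otimes V_a$ is a polynomial representation. We also give an explicit form of this condition, which is the queer analogue of Drinfeld's criterion.

## 1. Introduction

### 1.1. Known results

Finite-dimensional simple modules over Yangians and quantum loop algebras are classified by Drinfeld polynomials [D, CP, M]. For $\mathfrak{gl}_{m|n}$ the classification is due to R. B. Zhang [Z1] and, in the quantum loop case, H. Zhang [Z2]. For orthosymplectic Yangians it was recently completed by Huang and Lu [HL], following work of Molev and Ragoucy.

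The queer Yangian was introduced by Nazarov (see [N]), and its quantum loop analogue by Chen and Guay [CG]. Both papers construct modules from affine Hecke–Clifford superalgebras. Chang and Wang [CW] found a Drinfeld presentation of $\mathrm Y(\mathfrak q_n)$. Liu, Molev and Zhang [LMZ] constructed an evaluation map from $\mathrm U_q(\widehat{\mathfrak q}_n)$ to Olshanski's superalgebra $\mathrm U_q(\mathfrak q_n)$.

To my knowledge, the only previous classification is that of Poletaeva and Serganova [PS], for $\mathrm Y(\mathfrak q_1)$. The theorem below is new for $\mathrm Y(\mathfrak q_n)$ with $n\ge2$, and for $\mathrm U_q(\widehat{\mathfrak q}_n)$ with any $n\ge1$.

### 1.2. The algebras

We work over $\mathbb C$ with the Koszul sign rule. Modules are graded, and simple modules are considered up to isomorphism and change of parity.

We use Wedderburn theory for superalgebras [K, Ch. 12]. A finite-dimensional simple module is determined by its annihilator. Finite-dimensional simple superalgebras have supercentre $\mathbb C$, and their tensor products are simple. The *constituents* of a finite-dimensional left or right module are the simple left modules killed by its annihilator. For a left module these are its composition factors.

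Let $\mathbb C^{n|n}$ have basis $e_{\pm1},\dots,e_{\pm n}$, with parity $\bar\imath=1$ for $i<0$ and $\bar\imath=0$ for $i>0$. Let $\eta$ be the automorphism $E_{ij}\mapsto E_{-i,-j}$. Put $\varepsilon=q-q^{-1}$ and
$$P=\sum(-1)^{\bar\jmath}E_{ij}\otimes E_{ji},\qquad Q=(\eta\otimes1)P,$$
$$S=\sum q^{(\delta_{ij}+\delta_{-i,j})(1-2\bar\jmath)}E_{ii}\otimes E_{jj}+\varepsilon\sum_{i>j}(-1)^{\bar\jmath}(E_{ij}+E_{-i,-j})\otimes E_{ji}.$$
We treat two cases together.

- *Rational case:* $q=1$, $\beta=1/(v-u)$, $\beta'=1/(v+u)$.
- *Quantum case:* $q=e^\hbar$ is not a root of unity, $\beta=\varepsilon u/(v-u)$, $\beta'=\varepsilon/(uv-1)$.

The matrix $R(u,v)=S+\beta P+\beta'Q$ satisfies the Yang–Baxter equation [N, JN]. Let $Y_n$ be generated by the coefficients of an even element $L(u)=\sum_{j\ge0}L^{(j)}u^{-j}$ of $(Y_n\otimes\operatorname{End}\mathbb C^{n|n})[[u^{-1}]]$, subject to
$$L_1(u)L_2(v)R(u,v)=R(u,v)L_2(v)L_1(u)\tag{1}$$
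and the following conditions.

- In the rational case, $L^{(0)}=1$ and $\eta L(u)=L(-u)$. Then $Y_n=\mathrm Y(\mathfrak q_n)$, and Nazarov's generating matrix is $L(-u)$.
- In the quantum case, $L^{(0)}_{ij}=0$ for $i>j$, and $L^{(0)}_{ii}L^{(0)}_{-i,-i}=1$ for all $i$. Then $Y_n=\mathrm U_q(\widehat{\mathfrak q}_n)$, as in [LMZ].

We quote the following facts from [N, CG, LMZ]. The algebra $Y_n$ is a Hopf superalgebra, with coproduct $L\mapsto L_{[1]}L_{[2]}$ and antipode $L\mapsto L^{-1}$. Duals are taken with this antipode. The entries of $L^{(1)}$, respectively $L^{(0)}$, generate a subalgebra $\mathsf U_n=\mathrm U(\mathfrak q_n)$, respectively $\mathrm U_q(\mathfrak q_n)$. There is a retraction $\mathrm{ev}:Y_n\to\mathsf U_n$ given by
$$L(u)\mapsto1+L^{(1)}u^{-1},\qquad\text{respectively}\qquad L(u)\mapsto\frac{uL^{(0)}-\eta L^{(0)}}{u-1}.$$
The second map is [LMZ, Theorem 2.1], divided by a scalar series.

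The *vector representation* is $L(u)\mapsto R(z,u)$, where $z\in\mathbb C$, and $z\ne0$ in the quantum case. For $n=1$ we denote it by $W(z)$.

### 1.3. The classification

Let $U=\mathbb C^{1|1}$. In $\operatorname{End}U$ put
$$p=E_{11},\quad\bar p=E_{-1,-1},\quad\psi=E_{-1,1},\quad\psi^*=E_{1,-1},$$
and $\sigma=p-\bar p$, $I=\psi^*+\psi$, $J=\psi^*-\psi$. Write $w=u^{-1}$ and $\nu=\varepsilon/(q+q^{-1})$. Parameters $s$ range over a group $G$, as follows.

| | rational | quantum |
|---|---|---|
| $G$ | $\mathbb C$ | $\mathbb C/(\pi i/\hbar)\mathbb Z$ |
| $\langle s\rangle$ | $s$ | $\nu(q^{2s}-q^{-2s})$ |
| $y=y(u)$ | $u^2$ | $u+u^{-1}-2$ |
| $\kappa_s$ | $s(s+1)$ | $2\dfrac{q^{2s+1}+q^{-2s-1}}{q+q^{-1}}-2$ |

The element $1\in G$ has infinite order. We have $\langle s\rangle=0$ exactly when $2s=0$, and $\kappa_s=\kappa_t$ exactly when $t\in\{s,-1-s\}$. Put
$$N_s=1-\kappa_s/y,\qquad\delta_s=N_{-s}/N_s.$$

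The algebra $\mathsf U_1$ is generated by a central element $\ell$, invertible in the quantum case, and an odd element $\xi$. The defining relation is $\xi^2=\ell$, respectively $\xi^2=\nu(\ell^2-\ell^{-2})$. Thus, for any odd $\xi$ with $\xi^2=\langle s\rangle$, evaluation gives a solution of the relations of $Y_1$:
$$L_s(\xi)=1+w(s\sigma+\xi J),$$
respectively
$$L_s(\xi)=\frac{(k-k^{-1}w)p+(k^{-1}-kw)\bar p+\xi(\psi-w\psi^*)}{1-w}.$$
Here $k$ is a fixed square root of $q^{2s}$, with $k=1$ for $s=0$.

For a sequence $B=(s_1,\dots,s_m)$, let $\mathcal C(B)$ be the Clifford superalgebra on anticommuting generators $\xi_j$ with $\xi_j^2=\langle s_j\rangle$. Let $V(B)$ be its simple module, on which $Y_1$ acts by $L_{s_1}(\xi_1)\cdots L_{s_m}(\xi_m)$. Call $B$ *reduced* if $s_i+s_j\ne0$ for all $i,j$, including $i=j$.

The one-dimensional $Y_1$-modules form a group $\Theta$. In the rational case it is $1+u^{-2}\mathbb C[[u^{-2}]]$. In the quantum case it consists of the matrices $f(u)(i\sigma)^j$ with $f\in1+u^{-1}\mathbb C[[u^{-1}]]$ and $j\in\mathbb Z/4$. We write $\theta V=V\otimes\theta\cong\theta\otimes V$. If $2s=0$, then $V(s)$ is an element $\theta_s$ of $\Theta$, with $\theta_0=1$ and $\theta_s^2=\pm N_s$. An unspecified sign in front of a module is always $+$ in the rational case.

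For a finite multiset $B$ put $N_B=\prod_{s\in B}N_s$, and define $\delta_B$ and $\theta_B$ similarly. Union of multisets is denoted by $\sqcup$. Put $\widehat T=(T+1)\sqcup(-T)$.

**Definition.** A finite-dimensional left or right $Y_1$-module is *polynomial* if each of its constituents is a constituent of some $\pm W(z_1)\otimes\dots\otimes W(z_m)$ with $m\ge0$.

**Main Theorem.**

**(a)** *The finite-dimensional simple $Y_1$-modules are the modules $\theta V(A)$, where $\theta\in\Theta$ and $A$ is a reduced multiset. The module determines $(\theta,A)$.*

**(b)** *A finite-dimensional simple $Y_n$-module is determined by its highest weight space. This space is a simple $Y_1^{\otimes n}$-module, and so corresponds to a tuple $(V_1,\dots,V_n)$ of simple $Y_1$-modules.*

**(c)** *For a tuple of finite-dimensional simple $Y_1$-modules, the following are equivalent.*

1. *It is the highest weight of a finite-dimensional simple $Y_n$-module.*
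2. *The module $V_{a+1}^*\otimes V_a$ is polynomial for every $a<n$.*
3. *For every $a<n$, write $V_a=\theta V(A)$ and $V_{a+1}=\theta'V(A')$ as in (a). Then there are finite multisets $T,D,Z$ in $G$, with $2s=0$ for all $s\in Z$, such that*
$$\widehat T=A\sqcup(-A')\sqcup D\sqcup(-D)\sqcup Z,\qquad\frac{\theta}{\theta'}=\pm\,\theta_Z\,\frac{N_{A'}N_D}{N_T}.\tag{$*$}$$

In the rational case $\theta_Z=1$, and part (a) is the theorem of [PS]. The polynomial $\prod_{t\in T}(y-\kappa_t)$ is uniquely determined, by Lemma 3.2, and plays the role of the Drinfeld polynomial. Unlike in type A, the condition involves more than a ratio of highest weights. For example, $(V,V)$ satisfies it only if $\dim V=1$.

Part (b) is proved in §2 and part (a) in §3. The implications $1\Rightarrow2\Rightarrow3\Rightarrow1$ are proved in §§4–6. The main idea is in §4. The Weyl reflection interchanges the two tensor factors of the highest weight space, and it is also polynomial under an adjoint action. Together these facts force all of $V_2^*\otimes V_1$ to be polynomial.

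## 2. Highest weights

Identify $\mathbb C^{n|n}=\mathbb C^n\otimes U$ by $e_{\pm a}=e_a\otimes e_{\pm1}$. Then $L(u)$ consists of $2\times2$ blocks $L_{ab}(u)$ with $1\le a,b\le n$. Let $\mathcal L_{ab}\subset Y_n$ be the span of the coefficients of $L_{ab}(u)$.

Let $r$ be the $R$-matrix for $n=1$. With $\tilde\beta=\beta+\varepsilon$ and $\tilde\beta'=\beta'+\varepsilon$,
$$\begin{aligned}r={}&(q+\beta)p_1p_2+(q+\beta')\bar p_1p_2+(q^{-1}-\beta')p_1\bar p_2+(q^{-1}-\beta)\bar p_1\bar p_2\\&+\beta\psi_1\psi_2^*-\tilde\beta\psi_1^*\psi_2+\beta'\psi_1^*\psi_2^*-\tilde\beta'\psi_1\psi_2.\end{aligned}\tag{2}$$
Its restrictions to the even and odd parts of $U\otimes U$ both have trace $q+q^{-1}$ and determinant
$$\omega(u,v)=1-\beta\tilde\beta-\beta'\tilde\beta'.$$
We always expand $r$ in powers of $v^{-1}$. The coefficients lie over the ring $\mathcal R=\mathbb C[u]$, respectively $\mathbb C[u^{\pm1}]$, and the constant term is invertible.

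The definition of $R$ gives
$$R=\sum_{a,c}e_{aa}\otimes e_{cc}\otimes R_{ac}+\sum_{a\ne c}e_{ac}\otimes e_{ca}\otimes K_{ac}.\tag{3}$$
Here $R_{aa}=r$ and $R_{ac}=1$ for $a\ne c$. Also $K_{ac}=r-q^{-1}$ for $a>c$, and $K_{ac}=r-q$ for $a<c$. With $K_{aa}=0$, relation (1) becomes
$$\begin{aligned}&L_{ab}(u)_1L_{cd}(v)_2R_{bd}+L_{ad}(u)_1L_{cb}(v)_2K_{db}\\&\qquad=R_{ac}L_{cd}(v)_2L_{ab}(u)_1+K_{ac}L_{ad}(v)_2L_{cb}(u)_1.\end{aligned}\tag{4}$$
Hence any $m$ block indices define a homomorphism $Y_m\to Y_n$. Moreover,
$$\mathcal L_{ab}\mathcal L_{cd}+\mathcal L_{ad}\mathcal L_{cb}=\mathcal L_{cd}\mathcal L_{ab}+\mathcal L_{ad}\mathcal L_{cb}.\tag{5}$$
So in a product of the spaces $\mathcal L_{ab}$ we may put the row indices in any order, at the cost of summing over permutations of the column indices. The same holds with rows and columns interchanged.

Let $\ell_{cd}$ be the coefficient of $p$ in $L^{(1)}_{cd}$, respectively $L^{(0)}_{cd}$. The coefficient of $v^{-1}p_2$, respectively $v^0p_2$, in (4) gives
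$$[\ell_{cd},L_{ab}]=\delta_{bc}L_{ad}-\delta_{ad}L_{cb},\tag{6r}$$
$$q^{\delta_{bd}}L_{ab}\ell_{cd}+\varepsilon\mathbf 1_{d>b}L_{ad}\ell_{cb}=q^{\delta_{ac}}\ell_{cd}L_{ab}+\varepsilon\mathbf 1_{a>c}\ell_{ad}L_{cb}.\tag{6q}$$
A vector has *weight* $\lambda$ if each $\ell_{aa}$ acts on it by $\lambda_a$, respectively $q^{\lambda_a}$. By (6), $\mathcal L_{ab}$ has weight $\epsilon_b-\epsilon_a$. Write $Y_n^\mu$ for the weight spaces of $Y_n$. Put $\alpha_a=\epsilon_a-\epsilon_{a+1}$ and $\Lambda_+=\sum\mathbb Z_{\ge0}\alpha_a$.

Relations (6) also give an action of $\mathfrak{sl}_2$, respectively $\mathrm U_q(\mathfrak{sl}_2)$, for each $\alpha_a$. The lowering operator is $\ell_{a,a+1}$. The raising operator is $\ell_{a+1,a}$, respectively a multiple of the coefficient of $\bar p$ in $L^{(0)}_{a+1,a}$.

A module $M$ *has top* $M_\lambda\ne0$ if it is a sum of finite-dimensional weight spaces with weights in $\lambda-\Lambda_+$. A vector is *singular* if it is killed by all $\mathcal L_{ab}$ with $a>b$.

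**Lemma 2.1.**

1. *Modulo $\sum_{a>b}Y_n\mathcal L_{ab}$, the algebra $Y_n$ is spanned by the products $\mathcal L_{a_1b_1}\cdots\mathcal L_{a_mb_m}$ with $a_1\le\dots\le a_m$ and all $a_j\le b_j$.*
2. *The diagonal blocks make every top a $Y_1^{\otimes n}$-module. There is a linear map $\pi:Y_n^0\to Y_1^{\otimes n}$ such that $X$ acts as $\pi(X)$ on every top.*
3. *Every finite-dimensional simple module has a top. The top of a simple module is simple and determines the module. Every constituent of a top is the top of a simple subquotient.*
4. *The top of a tensor product is the tensor product of the tops, as a $Y_1^{\otimes n}$-module.*

*Proof.* (1) Order the rows using (5). If $b_j<a_j$, reorder the factors from position $j$ onward so that column $b_j$ comes last. The last factor then has row index at least $a_j>b_j$.

(2) For $a<c$, relation (4) puts the supercommutators of $\mathcal L_{aa}$ and $\mathcal L_{cc}$ in $\mathcal L_{ac}\mathcal L_{ca}$. This space kills singular vectors. A product in (1) of weight zero has only diagonal factors, which gives $\pi$.

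(3) A finite-dimensional simple module is generated by a weight vector of maximal weight. This vector is singular, so the module has a top by (1).

The top $E$ of a simple module is simple over $Y_n^0$, hence over $Y_1^{\otimes n}$. The module is the quotient of $Y_n\otimes_{Y_n^0}E$ by the largest submodule that meets $E$ trivially. If $E'/E''$ is a simple subquotient of a top, the same quotient construction applies to $Y_nE'/Y_nE''$.

(4) In the coproduct of $L_{aa}$, each term $L_{ab}\otimes L_{ba}$ with $b\ne a$ kills the product of the tops. ∎

This proves part (b). The next lemma adapts the usual Weyl group argument; compare [M, Ch. 3].

**Lemma 2.2.** *Let $M$ be simple with top $E=(V_1,\dots,V_n)$. If each $(V_a,V_{a+1})$ is the top of a finite-dimensional $Y_2$-module, then $M$ is finite-dimensional.*

*Proof.* Fix $a$, and let $Y'$ be the image of $Y_2$ for the indices $a,a+1$. For large $j$, the space $Y_2^{j\alpha_1}Y_2^{-j\alpha_1}$ kills the top of the given $Y_2$-module. By Lemma 2.1(2) for $Y_2$, it also kills $E$.

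The simple module $M$ has no singular weight vectors outside $E=M_\lambda$. Hence repeated application of $\mathcal L_{a+1,a}$ takes any nonzero vector of weight $\lambda-j\alpha_a$ to a nonzero vector of $E$. It follows that $Y'E$ has finitely many weights.

Put $\mathcal L=\sum\mathcal L_{cd}$. A product in $Y'\mathcal L$ has at most one row index and one column index outside $\{a,a+1\}$. By (5) these can be moved into the first two factors, so
$$Y'\mathcal L\subset(\mathcal L+\mathcal L^2)Y'.$$
The vectors $x$ for which $Y'x$ has finitely many weights therefore form a submodule, which must be $M$.

Thus every simple-root $\mathfrak{sl}_2$ or $\mathrm U_q(\mathfrak{sl}_2)$ acts locally finitely. Disregarding constant signs in the quantum case, the $\mathfrak{sl}_n$-weights of $M$ are integral, Weyl group invariant and bounded above. There are only finitely many such weights. ∎

## 3. The case $n=1$

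### 3.1. Products of evaluation modules

Let $\Gamma=\mathbb C\psi\oplus\mathbb C\psi^*$. Write $L_s(\xi)=H+\xi\mathsf m$, where $H$ is diagonal and $\mathsf m\in\Gamma[[u^{-1}]]$. With $H'=\eta H$, we have $\mathsf mH'=H\mathsf m$ and $HH'\pm\xi^2\mathsf m^2=N_{\pm s}$. Therefore
$$L_s^{-1}=N_s^{-1}(H'-\xi\mathsf m),\qquad L_s\xi L_s^{-1}=\delta_s\xi+\gamma_s,\qquad\gamma_s=-2\langle s\rangle N_s^{-1}H\mathsf m.\tag{7}$$
For $2s\ne0$, the series $\gamma_s$ is a nonzero constant multiple of
$$\frac{(u-s)\psi-(u+s)\psi^*}{y-\kappa_s},\qquad\text{respectively}\qquad\frac{(u-q^{2s})\psi+(u^{-1}-q^{2s})\psi^*}{y-\kappa_s}.\tag{8}$$
In the opposite superalgebra $\xi^2$ changes sign. So (7) gives
$$V(B)^*\cong\pm N_B^{-1}V(-B),\tag{9}$$
with $-B$ taken in reverse order.

Formula (7) also gives $\operatorname{str}(L_sXL_s^{-1})=\delta_s\operatorname{str}X$ for $X=1,\psi,\psi^*,\sigma$. Iterating, we find that on $\theta V(B)$
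$$\operatorname{str}\big(L(u)\sigma L(u)^{-1}\big)=2\delta_B.\tag{10}$$
This is a form of the central series of [N, LMZ].

In the rational case, parts (1) and (2) of the next lemma appear in [PS].

**Lemma 3.1.**

1. *If $(s,t)$ is reduced, an automorphism of $\mathcal C(s,t)$ takes $L_s(\xi)L_t(\zeta)$ to $L_t(\zeta)L_s(\xi)$.*
2. *If $2s\ne0$, the coefficients of $L_s(\xi)L_{-s}(\zeta)$ generate a proper subalgebra of $\mathcal C(s,-s)$. Up to sign, the constituents of $V(s,-s)$ are $N_s$ and $N_{-s}$.*
3. *If $y(z)=\kappa_t$, then $W(z)\cong\pm N_t^{-1}V(t+1,-t)$ and $\omega(z,u)=N_{t+1}N_{-t}/N_t^2$.*

*Proof.* In the rational case,
$$L_s(\xi)L_t(\zeta)=1+w\big((s+t)\sigma+\mathsf aJ\big)+w^2(st+\xi\zeta+\mathsf bI),$$
where $\mathsf a=\xi+\zeta$ and $\mathsf b=s\zeta-t\xi$. These satisfy
$$\mathsf a^2=s+t,\qquad\mathsf b^2=st(s+t),\qquad\mathsf{ab}=-\mathsf{ba}=(s+t)\xi\zeta.$$

In the quantum case let $k,l$ be the square roots attached to $s,t$, and put $\rho=kl$. Changing a square root only twists the module by $-1$. We have
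$$\begin{aligned}(1-w)^2L_s(\xi)L_t(\zeta)={}&(\rho+hw+\rho^{-1}w^2)p+(\rho^{-1}+hw+\rho w^2)\bar p\\&+(\mathsf a-w\mathsf b)\psi-w(\mathsf b-w\mathsf a)\psi^*,\end{aligned}$$
where $h=\xi\zeta-k/l-l/k$, $\mathsf a=l\xi+k^{-1}\zeta$ and $\mathsf b=l^{-1}\xi+k\zeta$. These satisfy
$$\mathsf a^2=\mathsf b^2=\langle s+t\rangle,\quad\mathsf{ab}+\mathsf{ba}=2\langle s\rangle+2\langle t\rangle,\quad\mathsf{ab}-\mathsf{ba}=2(\rho-\rho^{-1})\xi\zeta.$$

(1) The elements $\mathsf a,\mathsf b$ form a basis of $\mathbb C\xi+\mathbb C\zeta$. Their Clifford relations, and the expression for the product in terms of them, are symmetric in $s,t$.

(2) Take $l=k^{-1}$ in the quantum case. The coefficients lie in the algebra spanned by $1$, $\xi\zeta$ and $\xi+\zeta$. Its radical is spanned by $\xi+\zeta$. The eigenvalues $\pm\langle s\rangle$ of $\xi\zeta$ give the two constituents.

(3) In the rational case take $\xi=(t+1)I+zJ$ and $\zeta=-tI-zJ$ in $\operatorname{End}U$. In the quantum case take $k=q^{t+1}$, $l=q^{-t}$ and
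$$\xi=(k^{-1}z-k)\psi+(k^{-1}z^{-1}-k)\psi^*,\qquad\zeta=(l^{-1}-lz)\psi+(l^{-1}-lz^{-1})\psi^*.$$
The equation $y(z)=\kappa_t$ gives $\xi^2=\langle t+1\rangle$, $\zeta^2=\langle-t\rangle$ and $\xi\zeta=-\zeta\xi$. At least one of the squares is nonzero, so $U$ is the simple Clifford module. Comparing the product formulas with (2) gives
$$L_{t+1}(\xi)L_{-t}(\zeta)=N_t\,r(z,u).$$
Now take determinants on $U\otimes U$, where $\det r=\omega^2$ and $\det L_s=N_s^2$. ∎

Let $m_B(s)$ be the multiplicity of $s$ in $B$, and put $\chi_B(s)=m_B(s)-m_B(-s)$.

**Lemma 3.2.** *The function $\delta_B$ determines $\chi_B$. In particular, a reduced multiset $A$ is determined by $\delta_A$. The function $\chi_{\widehat T}$ determines both $\widehat T$ and $N_T$.*

*Proof.* The order of $\delta_B$ at $y=\kappa_t$ is $\chi_B(t+1)-\chi_B(t)$, divided by two if $2t+1=0$. These differences determine $\chi_B$, since it has finite support and $1$ has infinite order.

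For $B=\widehat T$ we have $m_B(-s)=m_B(s+1)$. Hence $m_B(s)=\sum_{j\ge0}\chi_B(s+j)$. Finally, $N_T^2=N_{-B}$. ∎

### 3.2. A functional equation

**Lemma 3.3.** *Let $\delta,b,c\in\mathbb C[[u^{-1}]]$ satisfy $\delta(\infty)=1$, $c(\infty)=0$ and $\gamma=b\psi+c\psi^*\ne0$. In the rational case assume also that $\delta$ is even and $c(u)=b(-u)$. Suppose that $bc$ is a constant multiple of $1-\delta^2$, and that*
$$\big(\delta(v)\gamma(u)_1+\gamma(v)_2\big)\,r=r\,\big(\gamma(u)_1+\delta(u)\gamma(v)_2\big).\tag{11}$$
*Then $\delta=\delta_s$ and $\gamma\in\mathbb C^\times\gamma_s$ for some $s$ with $2s\ne0$.*

*Proof.* A hat denotes evaluation at $v$. The coefficients of $p_1\psi_2$, $p_1\psi_2^*$, $\psi_1p_2$ and $\psi_1^*p_2$ in (11) give
$$\begin{aligned}(q+\beta)\hat b-\tilde\beta'\hat\delta c&=(q^{-1}-\beta')\delta\hat b+\tilde\beta b,\\(q^{-1}-\beta')\hat c+\beta\hat\delta c&=(q+\beta)\delta\hat c-\beta'b,\\(q+\beta)\hat\delta b+\tilde\beta'\hat c&=(q+\beta')b+\beta\delta\hat b,\\(q+\beta')\hat\delta c+\tilde\beta\hat c&=(q+\beta)c+\beta'\delta\hat b.\end{aligned}$$
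Write $b_j,c_j$ for the coefficients of $u^{-j}$.

*Rational case.* Write $\delta=1+2su^{-2}+\cdots$. The first equation at order $v^{-1}$ and the third at order $v^{-2}$ give
$$b+c=b_1(1-\delta),\qquad2(u+s)b=b_1(1+\delta).$$
Thus $b_1\ne0$. Using $c(u)=b(-u)$, we get $\delta=\delta_s$ and $b=b_1(u-s)/(y-\kappa_s)$. If $s=0$, then $\delta=1$ and $bc\ne0$, contrary to the hypothesis. Now compare with (8).

*Quantum case.* Write $\delta=1+du^{-1}+\cdots$. The first equation at order $v^0$ and the second at order $v^{-1}$ give
$$\varepsilon(b+c)=b_0(q-q^{-1}\delta),\qquad\varepsilon(u^{-1}b+uc)=c_1(q\delta-q^{-1}).\tag{12}$$
Hence $(b_0,c_1)\ne(0,0)$. If $\delta=1$, then (12) gives $b\ne0$ and $c\ne0$, contrary to the hypothesis. So $\delta\ne1$.

The last two equations at order $v^{-1}$ read
$$(qd/\varepsilon+u-u^{-1})b=u\delta b_0-c_1,\qquad(qd/\varepsilon-u+u^{-1})c=u^{-1}\delta b_0-c_1.$$
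By (12) they simplify to
$$db=(\delta-1)(ub_0+c_1),\qquad dc=(\delta-1)(u^{-1}b_0+c_1).\tag{13}$$
In particular $d\ne0$. Substitute (13) into (12), and subtract $b_0$ times the second equation from $c_1$ times the first. The result is
$$d\,b_0c_1=2\nu(b_0^2-c_1^2).$$
So $b_0c_1\ne0$. Define $s$ by $q^{2s}=-c_1/b_0$. Then $d=2\langle s\rangle$, so $2s\ne0$. The first equation of (12) now gives $\delta-1=d/(y-\kappa_s)$, which means $\delta=\delta_s$. Finally, (13) agrees with (8). ∎

### 3.3. Factorization

**Proposition 3.4.** *Let $\mathcal A$ be the image of $Y_1$ in the endomorphisms of a finite-dimensional simple module $V$. Then $\mathcal A\cong\mathcal C(s_1,\dots,s_m)$ with all $2s_j\ne0$, in such a way that*
$$L=L_{s_1}(\xi_1)\cdots L_{s_m}(\xi_m)\,\theta,\qquad\theta\in\Theta.$$

*Proof.* We use induction on $\dim\mathcal A$. If $\mathcal A=\mathbb C$, then $L$ is diagonal. By (1) and (2) its two entries agree up to sign, which gives the description of $\Theta$ in §1.3.

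Assume $\mathcal A\ne\mathbb C$. The element $\ell_{11}$ is central, so $L^{(0)}$ is triangular with scalar diagonal entries. Write $\operatorname{Ad}$ for conjugation.

*Step 1. Let $\mathcal X\subset\mathcal A$ be a purely even or purely odd subspace with $\operatorname{Ad}L(v)\mathcal X\subset\mathcal X[[v^{-1}]]$. Then $\mathcal X\subset\mathbb C1$.*

By (1), the coefficients of $\operatorname{Ad}L(v)$ commute as operators on $\mathcal X$. If $\mathcal X\ne0$, they have a common eigenvector $X$. Thus $L(v)X=\delta(v)XL(v)$, with $\delta(\infty)=1$.

The space $X\mathcal A=\mathcal AX$ is a nonzero graded ideal, so $X$ is invertible. Determinants on $V\otimes U$ give $\delta^{2\dim V}=1$, hence $\delta=1$. So $X$ is supercentral, and therefore scalar.

We have shown that every nonzero such $\mathcal X$ contains $1$. The elements of $\mathcal X$ of ordinary trace zero form another such subspace, which does not contain $1$. It is therefore zero.

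*Step 2. There is a nonzero odd subspace $\Phi\subset\mathcal A$ with $\operatorname{Ad}L(v)\Phi\subset(\Phi\oplus\Gamma)[[v^{-1}]]$.*

The algebra $\operatorname{End}(U\otimes U)$ is the Clifford algebra of $\Gamma_1\oplus\Gamma_2$. The two blocks of $r$ have equal determinants. So $r$ is a scalar multiple of an element of $\mathrm{SL}_2\times\mathrm{SL}_2=\mathrm{Spin}_4$, and it normalizes $\Gamma_1\oplus\Gamma_2$. (This is the free-fermion condition.) For $\gamma\in\Gamma$ write
$$\operatorname{Ad}(r^{-1})\gamma_1=(g\gamma)_1+(g'\gamma)_2.$$
Since $r(u,\infty)=q^{\sigma_2}-\varepsilon I_1\psi_2$, we have $g=1+O(v^{-1})$. Hence $g$ is invertible.

Decompose $X(\gamma,u)=\operatorname{Ad}L(u)\gamma$ as $X_0+X_1+X_2$, according to $\operatorname{End}U=\mathbb C1\oplus\Gamma\oplus\mathbb C\sigma$. Let $\mathcal X_j\subset\mathcal A$ be the span of the coefficients of all $X_j(\gamma,u)$. The spaces $\mathcal X_0,\mathcal X_2$ are odd, and $\mathcal X_1$ is even.

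Conjugate $\gamma_1$ by both sides of $r^{-1}L_1(u)L_2(v)=L_2(v)L_1(u)r^{-1}$. This gives
$$\operatorname{Ad}(r^{-1})X(\gamma,u)_1=\operatorname{Ad}L_2(v)\,X(g\gamma,u)_1+X(g'\gamma,v)_2.$$
Compare components in the first copy of $\operatorname{End}U$.

- The $\sigma_1$-component of $\operatorname{Ad}(r^{-1})\sigma_1$ is $(\det g)\sigma_1$. Hence $\operatorname{Ad}L_2(v)X_2(g\gamma,u)_1=(\det g)X_2(\gamma,u)_1$. Step 1 gives $\mathcal X_2=0$.
- The $\Gamma_1$-component now reads $\operatorname{Ad}L_2(v)X_1(g\gamma,u)_1=(gX_1(\gamma,u))_1$. Step 1 gives $\mathcal X_1\subset\mathbb C$.
- The remaining component reads $\operatorname{Ad}L(v)X_0(g\gamma,u)=X_0(\gamma,u)+g'X_1(\gamma,u)-X(g'\gamma,v)$.

So $\Phi=\mathcal X_0$ satisfies the required inclusion. If it were zero, $\operatorname{Ad}L(u)$ would preserve $\operatorname{End}U$, and hence its supercommutant $\mathcal A$. Step 1 would then give $\mathcal A=\mathbb C$.

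*Step 3. Splitting off a factor.*

By (1), the coefficients of the $\Phi\to\Phi$ component of $\operatorname{Ad}L(u)$ commute. A common eigenvector $\phi$ satisfies
$$\operatorname{Ad}L(u)\phi=\delta(u)\phi+\gamma(u),\qquad\gamma=b\psi+c\psi^*.$$
Step 1 gives $\gamma\ne0$. Squaring gives $\operatorname{Ad}L(u)\phi^2=\delta^2\phi^2+bc$. Step 1, applied to the span of $1$ and $\phi^2$, shows that $\phi^2$ is a scalar. Thus $bc=(1-\delta^2)\phi^2$.

Conjugating $\phi$ by the two sides of (1) gives (11). The other hypotheses of Lemma 3.3 follow from the form of $L^{(0)}$ and, in the rational case, from $\eta L(u)=L(-u)$. After rescaling $\phi$ we therefore have $(\delta,\gamma)=(\delta_s,\gamma_s)$ with $2s\ne0$. Squaring the second formula of (7) and comparing gives $\phi^2=\langle s\rangle\ne0$.

It follows that $\mathcal A=\mathbb C[\phi]\otimes\mathcal A'$, where the supercommutant $\mathcal A'$ of $\phi$ is simple. By (7), $L'=L_s(\phi)^{-1}L$ commutes with $\phi$. Its coefficients therefore lie in $\mathcal A'$, and they generate $\mathcal A'$.

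Cancelling the factors $L_s(\phi)$ in (1) shows that $L'$ satisfies (1). It also inherits the other defining conditions of $Y_1$. Now apply the induction hypothesis to $\mathcal A'$. ∎

**Proof of part (a).** The sequence in Proposition 3.4 is reduced. Otherwise Lemma 3.1(1) brings a closest pair of opposite entries together, and Lemma 3.1(2) contradicts surjectivity onto the Clifford algebra.

Conversely, let $A$ be reduced. A simple quotient of the image of $Y_1\to\mathcal C(A)$ has the form $\mathcal C(A')$ as in Proposition 3.4, with $A'$ reduced. By (10) and Lemma 3.2, $A'=A$ as multisets. Comparing dimensions shows that $Y_1\to\mathcal C(A)$ is onto. So $V(A)$ is simple. It is independent of the order of $A$ by Lemma 3.1(1).

The module $\theta V(A)$ determines $A$ by (10). If $\theta V\cong V$, the eigenvalue of $\ell_{11}$ gives $\theta(\infty)=1$, and $\det L(u)$ then gives $\theta=1$. ∎

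**Corollary 3.5.** *Let $B=A\sqcup D\sqcup(-D)\sqcup Z$, taken in any order, where $A$ is reduced and $2s=0$ for $s\in Z$. Up to signs, the constituents of $V(B)$ are exactly*
$$\theta_ZN_D\,\delta_{D'}V(A),\qquad D'\subset D.$$

*Proof.* The constituents of a tensor product depend only on those of its factors. First replace each $V(s)$ with $2s=0$ by $\theta_s$. Then remove closest pairs of opposite entries one at a time, using Lemma 3.1(1) and (2). ∎

## 4. Necessity: $1\Rightarrow2$

Take a finite-dimensional simple $Y_n$-module of highest weight $\lambda$, and fix $a$. The sum $M$ of its weight spaces of weights $\lambda-j\alpha_a$ is a $Y_2$-module. Rename the indices $a,a+1$ as $1,2$, and write
$$L=\begin{pmatrix}\mathsf A&\mathsf B\\\mathsf C&\mathsf D\end{pmatrix},\qquad f=\ell_{12}.$$
Let $M^+$ and $M^-$ be the highest and lowest weight spaces of $M$. By $\mathfrak{sl}_2$ theory there is $m\ge0$ such that $f^m:M^+\to M^-$ is bijective and $f^{m+1}M^+=0$.

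**Lemma 4.1.** *On $M^+$ we have $\mathsf A(u)f^m=\pm f^m\mathsf D(u)$ and $\mathsf D(u)f^m=\pm f^m\mathsf A(u)$.*

*Proof.* In the quantum case put $\tau=\varepsilon$, $k_i=\ell_{ii}$ and $[j]=(q^j-q^{-j})/\varepsilon$. In the rational case put $\tau=k_i=1$ and $[j]=j$. Relations (6) give
$$\begin{aligned}\mathsf Bf&=f\mathsf B,&\mathsf Af&=qf\mathsf A-\tau\mathsf Bk_1,\\\mathsf Cf&=f\mathsf C+\tau(\mathsf Ak_2-\mathsf Dk_1),&\mathsf Df&=q^{-1}f\mathsf D+\tau\mathsf Bk_2.\end{aligned}$$
By induction,
$$\mathsf Af^j=q^jf^j\mathsf A-\tau[j]f^{j-1}\mathsf Bk_1,\qquad\mathsf Df^j=q^{-j}f^j\mathsf D+\tau[j]f^{j-1}\mathsf Bk_2.\tag{14}$$
On $M^+$ the $k_i$ are scalars with $k_1=\pm q^mk_2$, and
$$\begin{aligned}0=\mathsf Cf^{m+1}&=\tau\sum_{j=0}^mf^{m-j}(\mathsf Ak_2-\mathsf Dk_1)f^j\\&=\tau[m+1]\big(k_2q^mf^m\mathsf A-k_1q^{-m}f^m\mathsf D-\tau[m]k_1k_2f^{m-1}\mathsf B\big).\end{aligned}$$
Together with (14), this gives $k_2\mathsf Af^m=k_1q^{-m}f^m\mathsf D$ and $k_1\mathsf Df^m=k_2q^mf^m\mathsf A$. ∎

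Let $Y_1$ act on $M$ through $\mathsf A$. Consider the associated right adjoint action on $\operatorname{End}M$:
$$X\triangleleft L(v)=\mathsf A(v)^{-1}X\mathsf A(v).$$
Let $\mathrm{Pol}$ be its largest polynomial submodule. Multiplication in $\operatorname{End}M$ is a module map, and tensor products of polynomial modules are polynomial. Hence $\mathrm{Pol}$ is a subalgebra. It contains every endomorphism that supercommutes with the coefficients of $\mathsf A$, since the trivial module is polynomial.

**Lemma 4.2.** *We have $f\in\mathrm{Pol}$.*

*Proof.* Put $F=\mathsf A^{-1}\mathsf B$. Relation (4) with $(a,b,c,d)=(1,2,1,1)$ reads
$$\mathsf B_1(u)\mathsf A_2(v)+\mathsf A_1(u)\mathsf B_2(v)(r-q)=r\mathsf A_2(v)\mathsf B_1(u).$$
Using $r\mathsf A_2(v)\mathsf A_1(u)=\mathsf A_1(u)\mathsf A_2(v)r$, we obtain
$$\mathsf A_2(v)^{-1}F_1(u)\mathsf A_2(v)=rF_1(u)-F_2(v)(r-q).\tag{15}$$

We next remove the last term. In the rational case put $\widetilde F=F$. At each power of $v$, the last term of (15) is polynomial in $u$, so it contributes nothing to the residue below.

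In the quantum case put $\widetilde F(u)=F(u)-\eta F(u^{-1})$, a two-sided formal series. Since $\eta_1r(u^{-1},v)=r(u,v)$, the series $\widetilde F$ satisfies (15) without the last term.

In both cases define
$$\Psi:\mathcal R\otimes\operatorname{End}U\to\operatorname{End}M,\qquad\Psi(X)=\operatorname{Res}_u\operatorname{str}\big(X(u)\widetilde F(u)\big),$$
where $\operatorname{Res}_u$ takes the coefficient of $u^{-1}$. Then
$$\mathsf A(v)^{-1}\Psi(X)\mathsf A(v)=(\Psi\otimes1)\big(X_1\,r(u,v)\big).$$
So $\Psi$ is a map of right modules, where $Y_1$ acts on the source by right multiplication through $L(v)\mapsto r(u,v)$.

The image of $Y_1$ in $\mathcal R\otimes\operatorname{End}U$ contains the scalar $y$. Indeed, by (2), in the rational case it contains $u\sigma$, whose square is $y$. In the quantum case it contains $I$ and $u\psi+u^{-1}\psi^*$, whose anticommutator is $y+2$.

The kernel of $\Psi$ is a submodule of finite codimension. So $\Psi$ factors through $(\mathcal R/h(y)\mathcal R)\otimes\operatorname{End}U$ for some nonzero polynomial $h$. This module has a finite filtration whose factors are specializations at points $u=z$. Each factor has the same annihilator as $W(z)$. Therefore $\operatorname{im}\Psi\subset\mathrm{Pol}$.

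In the rational case $f$ is a coefficient of $F^{(1)}$, and we are done. In the quantum case, triangularity of $L^{(0)}$ gives $F^{(0)}=\ell_{11}^{-1}f\,p+(\cdots)\psi$. Thus $\ell_{11}^{-1}f\in\operatorname{im}\Psi$. Also $\ell_{11}\in\mathrm{Pol}$, because it commutes with $\mathsf A$. ∎

Let $\mathcal A_1,\mathcal A_2\subset\operatorname{End}M^+$ be generated by the coefficients of $\mathsf A$ and $\mathsf D$, respectively. These are the simple quotients of $Y_1$ belonging to $V_1$ and $V_2$, and they supercommute. Let $\mathcal D\subset\operatorname{End}M^-$ be generated by the coefficients of $\mathsf D$. By Lemma 4.1, $\mathcal D$ supercommutes with the coefficients of $\mathsf A$ on $M^-$.

Extend all these operators by zero on the other weight spaces. Then $\mathcal A_2$ and $\mathcal D$ lie in $\mathrm{Pol}$. Lemmas 4.1 and 4.2 give
$$f^m\mathcal A_1\mathcal A_2=\mathcal Df^m\mathcal A_2\subset\mathrm{Pol}.$$
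This space is a submodule, because for $X\in\mathcal A_1\mathcal A_2$ we have
$$(f^mX)\triangleleft L(v)=\pm f^m\,\mathsf D(v)^{-1}X\mathsf A(v).$$
Up to the sign twist, it is the restriction along the coproduct of a nonzero right module over $\mathcal A_2^{\mathrm{op}}\otimes\mathcal A_1$. Here $Y_1$ maps to $\mathcal A_2^{\mathrm{op}}$ through the antipode.

The superalgebra $\mathcal A_2^{\mathrm{op}}\otimes\mathcal A_1$ is simple, so it acts faithfully both on this module and on $V_2^*\otimes V_1$. Hence our polynomial submodule has the same annihilator in $Y_1$ as $\pm V_2^*\otimes V_1$. This proves $1\Rightarrow2$. ∎

## 5. The explicit condition: $2\Rightarrow3$

Let $V=\theta V(A)$ and $V'=\theta'V(A')$, and suppose that $V'^*\otimes V$ is polynomial. Put $g=\theta\theta'^{-1}N_{A'}^{-1}$, and let $C=A\cap A'$ be the multiset intersection. Then
$$A\sqcup(-A')=A_0\sqcup C\sqcup(-C)$$
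with $A_0$ reduced. By (9) and Corollary 3.5, the module $V'^*\otimes V$ has, among others, the constituents
$$\pm gN_CV(A_0)\qquad\text{and}\qquad\pm gN_C\delta_CV(A_0).$$

By Lemma 3.1(3), each of them is a constituent of some $\pm N_T^{-1}V(\widehat T)$. In both cases $\chi_{\widehat T}=\chi_{A_0}$. By Lemma 3.2, the same $T$ therefore serves for both.

Write $\widehat T=A_0\sqcup D_0\sqcup(-D_0)\sqcup Z$, where $Z$ consists of all the entries with $2s=0$. Choose the signs of the entries of $D_0$ so that $D_0\sqcup C$ is reduced. By Corollary 3.5 there are $D_1,D_2\subset D_0$ with
$$gN_C=\pm\theta_ZN_T^{-1}N_{D_0}\delta_{D_1},\qquad gN_C\delta_C=\pm\theta_ZN_T^{-1}N_{D_0}\delta_{D_2}.$$
Thus $\delta_{D_2}=\delta_{D_1\sqcup C}$. Lemma 3.2 gives $D_2=D_1\sqcup C$.

Put $D=(D_0\setminus D_2)\sqcup(-D_1)$. Then $N_{D_0}\delta_{D_1}=N_CN_D$, and
$$D_0\sqcup(-D_0)=C\sqcup(-C)\sqcup D\sqcup(-D).$$
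These two identities give $(*)$. ∎

## 6. Construction of the modules: $3\Rightarrow1$

By (3), $L=1\otimes\theta$ is a one-dimensional $Y_n$-module for every $\theta\in\Theta$. Its top is $(\theta,\dots,\theta)$. In the quantum case $L=\operatorname{diag}(\pm1,\dots,\pm1)\otimes1$ is also a module. So signs can be adjusted independently in each component.

**Lemma 6.1.** *For any $s_1,\dots,s_n\in G$ there is an evaluation module with top $(V(s_1),\dots,V(s_n))$. If $n=2$ and $s_1=s_2+1$, it can be chosen finite-dimensional.*

*Proof.* Put $\Omega=-\Lambda_+$ for the first assertion, and $\Omega=\{0,-\alpha_1\}$ for the second. Let
$$\mathsf M=\mathsf U_n\Big/\sum_{\mu\notin\Omega}\mathsf U_n\mathsf U_n^\mu.$$
Its zero weight space $\mathsf M^0$ is an algebra, which acts on $\mathsf M$ on the right. The proof of Lemma 2.1 gives a surjection $\mathsf U_1^{\otimes n}\to\mathsf M^0$. Let $\mathcal K$ be its kernel.

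The algebra $\mathsf U_1^{\otimes n}$ is free of rank $2^n$ over the polynomial, respectively Laurent polynomial, ring in the $\ell_{aa}$. Its fibres are Clifford algebras. So the set $\Sigma$ of weights at which $\mathcal K$ maps to zero in the fibre is Zariski closed.

Let $\lambda\in\Sigma$, and let $E$ be the simple module of the fibre at $\lambda$. Then $\mathsf M\otimes_{\mathsf M^0}E$ has weights in $\lambda+\Omega$, and its $\lambda$-weight space is $E$.

Its weight spaces are finite-dimensional. Indeed, a product in Lemma 2.1(1) of a given weight has boundedly many off-diagonal factors. It therefore has boundedly many maximal runs of factors from a single diagonal block. Each run acts on a weight space through the span of $1$ and $\xi_a$. Also $\dim\mathrm{ev}(\mathcal L_{ab})\le2$ for $a\ne b$.

It remains to show that $\Sigma$ contains the required weights. Suppose that all $\lambda_a$ are positive integers, and that some $\mathsf U_n$-module has highest weight $\lambda$ and all weights in $\lambda+\Omega$. The fibre at $\lambda$ is simple, so it acts faithfully on the top of that module. Hence $\lambda\in\Sigma$.

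For the first assertion take $\lambda_a\ge n^2\lambda_{a+1}>0$, and consider $(\mathbb C^{n|n})^{\otimes|\lambda|}$. The ratio of the multiplicities of the weights $\lambda+\epsilon_b-\epsilon_a$ and $\lambda$ is $\lambda_a/(\lambda_b+1)$. There are two raising operators for each pair $a>b$, and
$$\sum_{a>b}\frac{2\lambda_a}{\lambda_b+1}<1.$$
So there is a singular vector of weight $\lambda$. Such weights are Zariski dense, hence $\Sigma$ contains all weights.

For the second assertion we construct, for every integer $j\ge0$, a finite-dimensional module whose only weights are $(j+1,j)$ and $(j,j+1)$. For $j=0$ take $\mathbb C^{2|2}$. Given such a module, its two weights have a common multiplicity $d$ by $\mathfrak{sl}_2$ theory. Tensor it twice with $\mathbb C^{2|2}$. The weights $(j+2,j+1)$ and $(j+3,j)$ then have multiplicities $12d$ and $4d$. Since $12d>2\cdot4d$, there is a singular vector of weight $(j+2,j+1)$, and it generates the next module. By Zariski closure, $\Sigma$ contains every weight $(s+1,s)$. ∎

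**The case $n=2$.** For each $t\in G$ there are finite-dimensional $Y_2$-modules with tops
$$\big(N_t^{-1}V(t+1,-t),\,1\big),\qquad\big(V(t+1),\,V(t)\big),\qquad\big(N_t,\,V(t,-t-1)\big).\tag{16}$$
The first is the vector representation at a point $z$ with $y(z)=\kappa_t$, by Lemma 3.1(3). The second comes from Lemma 6.1.

For the third, take the dual of that vector representation. Its top is dual to $e_2\otimes U$. By (3), the two diagonal blocks of $R(z,u)^{-1}$ act on $e_2\otimes U$ as $(1-K_{21}K_{12})^{-1}$ and $r^{-1}$. The Cayley–Hamilton theorem gives $K_{21}K_{12}=(r-q^{-1})(r-q)=1-\omega$. So the top of the dual is $(\omega^{-1},W(z)^*)$. Twisting by $\omega N_t$, and using (9) and Lemma 3.1(3), gives the third top in (16).

Now assume $(*)$. Colour red the entries of $\widehat T$ that make up $-A'$, and colour the others blue. Each $t\in T$ contributes the two entries $t+1$ and $-t$. Let $B_t$ be the blue ones among them, and $-A'_t$ the red ones. If exactly one is red, we may assume it is $-t$, by replacing $t$ with $-1-t$ if necessary.

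According as zero, one or two entries are red, choose the first, second or third module in (16). In every case its top is
$$\big(N_t^{-1}N_{A'_t}V(B_t),\ V(A'_t)\big).$$
The tensor product of these modules is finite-dimensional. Its top has the same constituents as
$$\big(N_T^{-1}N_{A'}\,V(A\sqcup D\sqcup(-D)\sqcup Z),\ V(A')\big).$$
By Corollary 3.5 and $(*)$, one of these constituents is $(\pm\theta\theta'^{-1}V(A),V(A'))$. Twist by $\theta'$, adjust the sign, and apply Lemma 2.1(3). This gives a finite-dimensional simple module with top $(\theta V(A),\theta'V(A'))$.

**General $n$.** By Lemma 2.2 and the case $n=2$, it suffices to find some simple module with the given top.

Let $\mathcal T$ be the set of tops of simple subquotients of tensor products of one-dimensional modules and modules from Lemma 6.1. By Lemma 2.1, $\mathcal T$ is closed under taking constituents of componentwise tensor products. It contains $(1,\dots,V(s),\dots,1)$, with $V(s)$ in any position.

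Hence $\mathcal T$ contains the analogous tuples with entry $V(A)$ for reduced $A$, with entry $N_s$, and with entry $\theta_s$ for $2s=0$. It also contains $(\theta,\dots,\theta)$ for every $\theta\in\Theta$. So it contains the tuples with a single entry $N_s^{-1}$ or $\theta_s^{-1}$ as well.

By $(*)$, the ratios of the one-dimensional factors of $V_1,\dots,V_n$ lie in the group generated by signs, the $N_s$ and the $\theta_s$. Therefore $(V_1,\dots,V_n)\in\mathcal T$. This proves $3\Rightarrow1$ and completes the proof of the Main Theorem. ∎

## 7. Consequences

The construction shows that the evaluation maps of [N] and [LMZ] account for all finite-dimensional simple modules.

**Corollary 7.1.** *Up to a one-dimensional twist, every finite-dimensional simple module over $\mathrm Y(\mathfrak q_n)$ or $\mathrm U_q(\widehat{\mathfrak q}_n)$ is a subquotient of a tensor product of highest weight evaluation modules, possibly infinite-dimensional. For $n=2$ one may use the finite-dimensional modules (16) instead.*

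**Example 7.2.** Consider a pair $(V(s),V(s'))$. By $\mathfrak{sl}_2$ theory, finite-dimensionality requires $s-s'\in\mathbb Z_{\ge0}$.

If $s-s'$ is a positive integer, then $(*)$ holds with $T=\{s',\dots,s-1\}$ and $D=\{s'+1,\dots,s-1\}$. If $s=s'$, then Lemma 3.2 forces $T=\varnothing$, so $(*)$ holds exactly when $2s=0$.

In the rational case this recovers Penkov's criterion [P] for finite-dimensional $\mathfrak q_n$-modules: consecutive coordinates of the highest weight differ by a nonnegative integer, and equal consecutive coordinates are zero.
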